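\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MP}{M_{Pl}}
\newcommand{\pair}{\mathbf{126}\oplus\overline{\mathbf{126}}}
\begin{document}
\title{Perturbative R-parity conserving SUSY $SO(10)$ with lower
unification scale: elementary and composite $\mathbf{126}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\pair$ that preserves R-parity in SUSY $SO(10)$ puts a Landau pole close
to the unification scale. Parida and Cajee concluded that perturbativity up to
$\MP=2\times10^{18}$ GeV needs $M_U\ge1.5\times10^{17}$ GeV and a
$p\to e^+\pi^0$ lifetime above $2\times10^{39}$ years. We go below both limits
in two renormalizable models, with threshold corrections derived in closed form
and no gravitational corrections. With an elementary $\mathbf{126}$, their
one-loop criterion is met with all gauge bosons below $1.3\times10^{17}$ GeV.
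An approximate $N=2$ supersymmetry cancels about $90\%$ of the two-loop term,
and $\alpha_G(\MP)\le0.1$ holds at two loops with all gauge bosons below
$2.3\times10^{17}$ GeV. We then show that, if a second gauge factor is allowed,
the least Dynkin index of a Higgs sector that breaks $SO(10)$ to the standard
model with tensors alone is $10$, whereas at least $70$ is needed otherwise.
This value is reached when the $\mathbf{126}$ is the baryon operator of a hidden
$SU(5)$. In a renormalizable model of this kind the gauge and superpotential
couplings stay perturbative at two loops up to $1.2\times10^{19}$ GeV, with no
gauge boson heavier than $4.2\times10^{16}$ GeV.
\end{abstract}

\section{Introduction}

The gauge couplings of the minimal supersymmetric standard model (MSSM) meet
near $2\times10^{16}$ GeV, and each family with its right-handed neutrino fills
a spinor of $SO(10)$. This group can also explain R-parity. Matter parity is the
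central element of $Spin(10)$ that is $-1$ on spinors and $+1$ on tensors, so it
survives as a gauge symmetry when only tensors have vacuum expectation values
(VEVs) \cite{Martin,ABMRS}. The usual way to break $B-L$ with tensors is through
$\pair$. Their Dynkin index is $70$, and the gauge coupling diverges within a
decade of their mass.

Chang et al.\ \cite{Chang} therefore gave up the $\mathbf{126}$ and imposed
R-parity by hand. Parida and Cajee \cite{PC} kept it. From the one-loop
condition $\alpha_G(\MP)\le1$ they obtained $M_U\ge1.5\times10^{17}$ GeV in
general, and $M_U\ge3\times10^{17}$ GeV for
$\mathbf{54}\oplus\mathbf{45}\oplus\pair\oplus\mathbf{10}$. They found solutions
with $M_U\ge3.85\times10^{17}$ GeV by choosing effective threshold masses and
gravitational corrections freely. Aulakh and collaborators \cite{Aulakh} raised
the unification scale with computed spectra, until the Landau pole at about
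$5M_U$ lies near $\MP$. Two-loop equations for their model are given in
\cite{Khosa}. Dutta, Mimura and Mohapatra \cite{DMM} raised the scale with light
coloured multiplets. Goh, Mohapatra and Nasri \cite{GMN} kept the $SU(5)$ bosons
at the conventional scale but broke $SO(10)$ near $10^{18}$ GeV. These works
move the breaking of $SO(10)$ towards $\MP$. A different, strongly coupled
option is an ultraviolet fixed point \cite{BS}.

In this paper we lower the breaking scale, in two cases. Case (A) is the
$\mathbf{54}\oplus\mathbf{45}\oplus\pair$ model of \cite{ABMRS,PC} with two
$\mathbf{10}$'s. We solve its unification conditions and follow the Higgs
self-couplings together with the gauge coupling. Case (B) replaces the
elementary $\mathbf{126}$ by a product of five vectors, made invariant under a
weakly coupled $SU(5)_H$. The one-loop $SO(10)$ coefficient falls from $74$ to
$2$, and perturbativity no longer requires a raised unification scale.

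Several ingredients are known. We use the combinations of gauge couplings of
\cite{HMY}, the effect of light adjoint remnants \cite{BB,BFY}, fixed ratios of
couplings \cite{PR}, and the one-loop exactness of $N=2$ running \cite{HSW}.
Breaking a unified group with bifundamentals goes back to \cite{BDS,HIY}, and a
second gauge factor was used for automatic R-parity, with bi-spinor Higgs
fields, in \cite{Moh}. To our knowledge the cancellation and the solutions in
Case (A), the bound $10$ on the index, and the model of Case (B) are new.

Sec.~2 treats the perturbative constraint and the bound on the index. Sec.~3
derives the vacua and threshold corrections, and Sec.~4 bounds the running and
gives explicit solutions. Proton decay and neutrino masses are discussed in
Sec.~5, and Sec.~6 summarizes.

\section{Perturbative constraint and lower bound on the Higgs index}

Let $t=\ln\mu$, and let $x_r=\alpha_r/2\pi$ for a gauge factor $r$ with one-loop
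coefficient $a_r$. The one-loop anomalous dimension of a chiral multiplet is
$\gamma_i=P_i-G_i$. Here $G_i=\sum_rC_r(i)x_r$, and $P_i=\sum P_{i|jk}\ge0$ is
$\frac12YY^\dagger/16\pi^2$ split according to the cubic couplings $Y_{ijk}$.
When the $\gamma_i$ are diagonal, the two-loop equations \cite{MV} read
\begin{align}
\frac{dx_r}{dt}&=x_r^2\Big[a_r\big(1+C_r(\mathrm{adj})x_r\big)
-2\sum_iT_r(i)\gamma_i\Big],\qquad
\frac{d\ln Y_{ijk}}{dt}=\sum_{n=i,j,k}\big(\gamma_n+\gamma^{(2)}_n\big),
\label{rg}\\
\gamma_i^{(2)}&=-\sum P_{i|jk}(\gamma_j+\gamma_k)-G_i\gamma_i
+\tfrac12\sum_ra_rC_r(i)x_r^2 .\label{g2}
\end{align}
The indices and Casimirs $(T,C)$ of $\mathbf{10,16,45,54,126,210}$ are
$(1,\frac92)$, $(2,\frac{45}8)$, $(8,8)$, $(12,10)$, $(35,\frac{25}2)$ and
$(56,12)$. With three families $a=a_{Higgs}-18$.

First drop the superpotential couplings and take a single threshold $M_U$, as in
the bounds of \cite{PC}. Then $dx/dt=x^2(a+Bx)$ with $B=8a+2\sum TC$. In terms
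of $X=1/x$,
\begin{equation}
a\ln\frac{\Lambda}{M_U}=X_U-X_\Lambda-\frac Ba\ln\frac{aX_U+B}{aX_\Lambda+B}.
\label{pole}
\end{equation}
The Higgs sectors of \cite{PC} add $\mathbf{45}$,
$\mathbf{54}\oplus\mathbf{45}$, $\mathbf{210}$ or
$\mathbf{210}\oplus\mathbf{54}$ to $\pair\oplus\mathbf{10}$. They have
$a=61,73,109,121$ and $B=2442.5,\,2778.5,\,4042.5,\,4378.5$. For
$\alpha_G(M_U)=0.043$, merely avoiding the pole below $\MP$ needs
$M_U\ge(5.0,\,6.1,\,9.0,\,9.7)\times10^{17}$ GeV. The difficulty is thus worse
at two loops. One must either cancel $B$ or reduce the index.

To see how far the index can be reduced, take the gauge group $Spin(10)\times
G_H$ with $G_H$ compact and the families in $(\mathbf{16},\mathbf1)$. Consider a
D-flat vacuum in which only $SO(10)$ tensors have VEVs, and whose unbroken
algebra is the standard model (SM), acting on the $\mathbf{16}$ in the usual
way. Let $a_{VEV}$ be the total $SO(10)$ index of the multiplets with VEVs. Then
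\begin{equation}
a_{VEV}\ge70\quad\text{if $G_H$ is trivial},\qquad
a_{VEV}\ge10\quad\text{for every }G_H.\label{index}
\end{equation}

The first inequality is standard. The nontrivial tensors of index below $70$ are
$\mathbf{10}$, $\mathbf{45}$, $\mathbf{54}$, $\mathbf{120}$, $\mathbf{126}$,
$\overline{\mathbf{126}}$ and $\mathbf{210}$. Only $\mathbf{126}$ and
$\overline{\mathbf{126}}$ contain SM singlets with $B-L\ne0$. The two charges
are opposite, and D-flatness needs both.

For the second, suppose $a_{VEV}<10$. One possibility is a single $\mathbf{45}$
and at most one vector. The semisimple part of $G_H$ acts trivially on these, so
their VEVs are singlets of $SU(3)\times SU(2)\subset Spin(10)$. All such
components have $B-L=0$, and $B-L$ stays unbroken. The other possibility is at
most nine vectors $\phi_n$. Their span is SM invariant, because $G_H$ only mixes
them. It is also closed under complex conjugation, because the $SO(10)$ D-terms
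vanish only if $\sum_n\phi_n\phi_n^\dagger$ is real. A proper subspace of
$\mathbf{10}=\mathbf3\oplus\bar{\mathbf3}\oplus\mathbf2\oplus\bar{\mathbf2}$
with both properties is $0$, $\mathbf2\oplus\bar{\mathbf2}$ or
$\mathbf3\oplus\bar{\mathbf3}$. Hence $SO(6)$ or $SO(4)$ stays unbroken. Both
possibilities are excluded, which proves (\ref{index}). The fields $Q,\tilde Q$
of Sec.~3.3 attain the value $10$.

\section{Threshold corrections on mass scales}

\subsection{Matching conditions}

Near the unification scale the three extrapolated MSSM couplings can be traded
for three constants $\alpha_0,M_0,M_{T0}$:
\begin{equation}
\frac{2\pi}{\alpha_i(\mu)}=\frac{2\pi}{\alpha_0}-a_i\ln\frac{\mu}{M_0}
-t_i\ln\frac{M_{T0}}{M_0},\qquad a_i=(\tfrac{33}5,1,-3),\quad
t_i=(\tfrac25,0,1).
\end{equation}
These absorb the low-energy data, the two-loop MSSM running and the superpartner
thresholds. For numerical examples we take the conventional values
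$\alpha_0=1/25$ and $M_0=M_{T0}=2\times10^{16}$ GeV. One-loop matching in the
$\overline{DR}$ scheme gives
\begin{equation}
\frac{2\pi}{\alpha_U(\mu)}=\frac{2\pi}{\alpha_i(\mu)}
+\sum_{\rm chiral}T_i\ln\frac m\mu-2\sum_{\rm vector}T_i\ln\frac{M_V}\mu .
\label{match}
\end{equation}
Here $\alpha_U$ is the $SO(10)$ coupling $\alpha_G=g^2/4\pi$ in Case (A), and
$\alpha_U^{-1}=\alpha_G^{-1}+\alpha_H^{-1}$ in Case (B). We use the combinations
of (\ref{match}) with weights $(1,-3,2)$ and $(-5,3,2)$ \cite{HMY}, and the
equation $i=2$.

No mass matrix needs to be diagonalized. Let $\mathcal M$ be the chiral mass
matrix in a complex SM representation that contains $k$ broken generators. Its
right and left null vectors are the gauge variations of the VEVs. They form
matrices $V,V'$ with $k$ columns, and D-flatness gives
$\prod M_V^2=\det V^\dagger V=\det V'^\dagger V'$. Choose $k$ fields on which
the blocks $V_1,V_1'$ are invertible, and let $\mathcal N$ be $\mathcal M$ with
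these fields deleted. Then $\mathcal M=R'^T\mathcal NR$, where
$R=(-V_2V_1^{-1},1)$ and $R'$ is defined likewise. Since
$\det RR^\dagger=\det V^\dagger V/|\det V_1|^2$,
\begin{equation}
\frac{\prod m}{\prod M_V^2}=\frac{|\det\mathcal N|}{|\det V_1\det V_1'|}.
\label{lemma}
\end{equation}
In (\ref{match}) we may therefore delete the adjoint Higgs components along the
broken roots, provided we compute the vector masses from the adjoint VEVs alone.
If $\det\mathcal N\ne0$ there are no extra massless states.

Both models contain an adjoint $A$ with kinetic term $\Tr A^\dagger A$, the
trace being in the $\mathbf{10}$. Its VEV has eigenvalues $\pm A_i$, with
$A_i=(u,u,u,v,v)$. Both also contain two vectors, with
\begin{equation}
W_H=\tfrac12m_{rs}H_rH_s+hH_1AH_2 .
\end{equation}
The usual tuning $\det m_{rs}=-h^2v^2$ leaves one pair of doublets light. The
other pair can have any mass $m_D\ge2|hv|$, and the triplet determinant is
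$h^2(u^2-v^2)$. We define the effective triplet mass
\begin{equation}
M_T=|h^2(u^2-v^2)|/m_D.\label{MT}
\end{equation}

\subsection{Case (A): $\mathbf{54}\oplus\mathbf{45}\oplus\pair\oplus2\times\mathbf{10}$}

With $S=\mathbf{54}$, kinetic term $\Tr S^\dagger S$, and $\Sigma=\mathbf{126}$,
take
\begin{equation}
W=\bar\Sigma(M+\eta A)\Sigma+\tfrac12M_A\Tr A^2+\tfrac12M_S\Tr S^2
+\lambda\Tr SA^2+W_H .
\end{equation}
Here $A$ acts on $\Sigma$ as a generator. The other cubic couplings of $S$ are
set to zero, which the non-renormalization theorem preserves.

Eliminating $S$ produces $\frac\kappa4[\Tr A^4-\frac1{10}(\Tr A^2)^2]$ with
$\kappa=-2\lambda^2/M_S$. Let $\sigma,\bar\sigma$ be the singlet VEVs of
$\Sigma,\bar\Sigma$, with $|\sigma|=|\bar\sigma|$. The F-terms require
$M=-\eta(3u+2v)$. They also require $u$ and $v$ to be roots of
\begin{equation}
f(\zeta)=\kappa\zeta^3+\big(M_A-\tfrac\kappa{10}\Tr A^2\big)\zeta
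+\tfrac12\eta\sigma\bar\sigma=\kappa(\zeta-u)(\zeta-v)(\zeta+u+v).
\end{equation}
So $u,v$ can be chosen freely in place of $M,M_A$, and
$\eta\sigma\bar\sigma=2\kappa uv(u+v)$.

The octet and weak triplet determinants are $M_Sm_8$ and $M_Sm_3$, where
\begin{equation}
m_8=|f'(u)|=|\kappa(u-v)(2u+v)|,\qquad m_3=|f'(v)|=|\kappa(u-v)(u+2v)|.
\label{m83}
\end{equation}
Along the singlet direction $(\delta u,\delta v)=(2,-3)$ allowed by the F-term
of $\Sigma$, one finds $W''=-\frac{12}5\kappa(u-v)(7u+8v)$. The singlets are
therefore massive too.

By (\ref{lemma}), the rest of $S$ counts with mass $M_S$. The broken roots count
with masses $\sqrt2g|A_i\pm A_j|$, and we write $\hat M_\pm=\sqrt2g|u\pm v|$.
Consider a weight of the $\mathbf{126}$ that lies below $(1,1,1,1,1)$ by a total
of $k$ in the first three entries and $l$ in the last two. It has hypercharge
$k/3-l/2$ and counts with mass $|\eta(ku+lv)|$. Table~\ref{t1} lists these
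states.

\begin{table}[ht]\centering\small
\begin{tabular}{ccc|ccc}\hline
$(k,l)$&$SU(3)\times SU(2)$&$(5T_1,T_2,T_3)$&
$(k,l)$&$SU(3)\times SU(2)$&$(5T_1,T_2,T_3)$\\\hline
$(0,2)^*$&$(1,1)$&$(6,0,0)$&$(4,4)$&$(6,1)$&$(16,0,5)$\\
$(2,0)^*$&$(3,1)$&$(8,0,1)$&$(6,2)$&$(1,3)$&$(18,4,0)$\\
$(1,1)^*$&$(3,2)$&$(1,3,2)$&$(3,1)$&$(1,2)+(8,2)$&$(27,9,12)$\\
$(0,4)$&$(1,1)$&$(24,0,0)$&$(3,3)$&$(1,2)+(8,2)$&$(27,9,12)$\\
$(4,0)$&$(6,1)$&$(64,0,5)$&$(1,3)$&$(3,2)$&$(49,3,2)$\\
$(2,2)$&$2(3,1)+(6,3)$&$(16,24,17)$&$(5,1)$&$(3,2)$&$(49,3,2)$\\
$(2,4)$&$(3,1)$&$(32,0,1)$&$(5,3)$&$(3,2)$&$(1,3,2)$\\
$(4,2)$&$(3,1)+(6,1)+(3,3)$&$(12,12,9)$&sum&&$(350,70,70)$\\\hline
\end{tabular}
\caption{Non-singlet states of $\pair$. The indices include the conjugates. A
star marks a representation that also has a vector multiplet, counted with mass
$\sqrt2g|ku+lv|$. The remaining vectors $X,Y$ have $T_i=(5,3,2)$ and count with
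mass $\hat M_-$.}\label{t1}
\end{table}

Put $n_{kl}=|ku+lv|/(k+l)$. The two combinations of (\ref{match}) give
\begin{align}
M_T^2F_1&=M_{T0}^2,&
F_1&=\frac{n_{10}^{16}\,n_{01}^3\,n_{12}^2\,n_{13}^4\,n_{51}^4}
{n_{11}^{12}\,n_{21}^8\,n_{31}^5\,n_{53}^4},\label{A1}\\
\hat M_-^4m_8m_3F_2&=M_0^6,&
F_2&=\frac{n_{11}^{16}\,n_{21}^7\,n_{31}^3\,n_{53}^2}
{n_{10}^8\,n_{01}^3\,n_{12}^5\,n_{13}^6\,n_{51}^6}.\label{A2}
\end{align}
The equation $i=2$ fixes the scale $\mu_0$ at which $\alpha_G=\alpha_0$:
\begin{equation}
\mu_0^{74}=\frac{M_0\,m_\Sigma^{70}M_S^{12}m_3^2\,m_D}{(\hat M_+\hat M_-)^6},
\qquad
m_\Sigma^{70}=2^{120}3^{24}|\eta|^{70}\,
n_{11}^{36}n_{21}^{12}n_{31}^{13}(n_{13}n_{51}n_{53})^3 .\label{A3}
\end{equation}

Let $\Delta=\lambda(u^2-v^2)/M_S$. The physical squared vector masses are
$2g^2$ times
\begin{equation}
|u-v|^2+|\Delta|^2,\quad |u+v|^2+|\Delta|^2+|\sigma|^2,\quad
4|u|^2+|\sigma|^2,\quad4|v|^2+|\sigma|^2,\quad5|\sigma|^2 .\label{Avec}
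\end{equation}
The first of these is $M_X^2$. For $v\simeq u$ and small $\sigma$, $m_\Sigma$
exceeds the heaviest vector mass by the factor $2.39\,|\eta|/\sqrt2g$. The rapid
running therefore starts well above the gauge boson masses.

\subsection{Case (B): composite $\mathbf{126}$}

Take $Spin(10)\times SU(5)_H$ with the fields $A$, $H_{1,2}$ and
\[
Q=(\mathbf{10},\bar{\mathbf5}),\qquad\tilde Q=(\mathbf{10},\mathbf5),\qquad
\Phi=(\mathbf1,\mathbf{24}).
\]
Then $a_{Higgs}=20$. This is less than the value $25$ for the spinor sector
$\mathbf{54}\oplus\mathbf{45}\oplus\mathbf{16}\oplus\overline{\mathbf{16}}
\oplus\mathbf{10}$, which breaks R-parity. The one-loop coefficients are
\begin{equation}
a=2,\qquad a_H=-15+10+5=0 .
\end{equation}
With the kinetic term $2\Tr\Phi^\dagger\Phi$, the most general renormalizable
Higgs superpotential is
\begin{equation}
W=\Tr\,\tilde Q(MQ+\eta AQ-yQ\Phi)+\tfrac12M_A\Tr A^2+M_\Phi\Tr\Phi^2
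+\tfrac23\lambda\Tr\Phi^3+W_H .
\end{equation}

Using $\mathbf{10}=\mathbf5\oplus\bar{\mathbf5}$, split $Q$ into $5\times5$
blocks $(q,p)$ and $\tilde Q$ into the dual blocks $(\tilde q,\tilde p)$. Give
diagonal VEVs to $q$, $\tilde q$ and $\Phi$, with $\tilde q_i=q_i$. The D-terms
then vanish, and the F-terms are
\begin{equation}
M+\eta A_i=y\Phi_i,\qquad\eta q_i^2=-2M_AA_i,\qquad
M'\Phi_i+\lambda\Phi_i^2=\text{const},\label{BF}
\end{equation}
where $M'=M_\Phi+y^2M_A/\eta^2$. The last equation is that of minimal $SU(5)$.
It has the nondegenerate solution
\begin{equation}
\Phi=\tfrac\delta5\,\mathrm{diag}(2,2,2,-3,-3),\qquad
\delta=5M'/\lambda=\eta(u-v)/y .
\end{equation}
Again $u,v$ are free, now in place of $M,M_\Phi$. We assume that $u$, $v$,
$u\pm v$ and $M_A$ are nonzero, and write $q_i=(q_c,q_c,q_c,q_w,q_w)$.

A transformation that fixes $Q$ and $\tilde Q$ lies in the diagonal $SU(5)$, up
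to matter parity, and commutes with $q\tilde q$. These two fields alone, of
total index $10$, thus break the group to the SM times matter parity. The
$SU(5)_H$ baryon $Q^5$ lies in
$\Lambda^5\mathbf{10}=\pair$. Its VEV is $\det q$, along the weight
$(1,1,1,1,1)$. It takes over the role of $\sigma$, and $\tilde Q^5$ that of
$\bar\sigma$. No strong dynamics is involved.

There are seven SM singlets. The two differences $q_i-\tilde q_i$ are eaten, and
(\ref{BF}) fixes the other five. The non-singlets fall into three sets.

(i) The entry $p_{ij}$ has mass $M-\eta A_i-y\Phi_j=-\eta(A_i+A_j)$. These
entries and their partners form $\mathbf{15}\oplus\mathbf{10}$ and conjugates.
By (\ref{lemma}) the vectors in the $\mathbf{10}$ count with mass
$\sqrt2g|A_i+A_j|$. The dependence on $u+v$ cancels. What remains in
(\ref{match}) is
\[
(\tfrac85,0,4)\ln\frac{2|\eta u|}\mu+(\tfrac{12}5,4,0)\ln\frac{2|\eta v|}\mu
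+3\ln\frac{|\eta|^2}{2g^2}.
\]

(ii) In the octet and in the weak triplet, $q-\tilde q$ is eaten by a vector
with $M_V^2=2(g^2+g_H^2)|q_i|^2$. The fields $(q+\tilde q,A,\Phi)$ have the mass
matrix
\[
\begin{pmatrix}0&\eta q_i&-yq_i\\ \eta q_i&M_A&0\\
-yq_i&0&M_\Phi+2\lambda\Phi_i\end{pmatrix},
\]
with determinant $\mp\eta^2q_i^2\lambda\delta$. Hence
$\prod m/M_V^2=\epsilon|\lambda\delta|$, where
$\epsilon=|\eta|^2/[2(g^2+g_H^2)]$.

(iii) In the $(\mathbf3,\mathbf2,-\frac56)$ there are two broken generators.
Deleting $A$ and $\Phi$ leaves $|\det\mathcal N|=|\eta(u-v)|^2$, so
\[
\frac{\prod m}{\prod M_V^2}
=\frac{|\eta(u-v)|^2}{2g^2|u-v|^2\cdot2g_H^2|\delta|^2}
=\frac\epsilon{\hat M^2},\qquad\hat M^2=8\pi\alpha_U|\delta|^2 .
\]

The factor $\epsilon$ multiplies a complete $\mathbf{24}$, so it affects only
$\alpha_U$. The matching conditions become
\begin{gather}
M_T=M_{T0}\,|v/u|^4,\qquad\hat M^2|\lambda\delta|=M_0^3,\label{B1}\\
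\frac{2\pi}{\alpha_U(\mu)}=\frac{2\pi}{\alpha_0}-2\ln\frac\mu{M_0}
-10\ln\frac{\hat M}{M_0}+\ln\frac{m_D}{M_0}+4\ln\frac{2|\eta v|}{M_0}
+5\ln\epsilon+3\ln\frac{|\eta|^2}{2g^2}.\label{B2}
\end{gather}
The $B-L$ breaking VEVs $q_i$ have dropped out.

The physical vector masses in set (i) are given by
$M_V^2=g^2(2|A_i+A_j|^2+|q_i|^2+|q_j|^2)$. With $s=|q_c|^2+|q_w|^2$, those in
set (iii) follow from
\begin{equation}
\mathcal M_V^2=\begin{pmatrix}g^2(s+2|u-v|^2)&-2gg_H\,\mathrm{Re}\,q_c^*q_w\\
-2gg_H\,\mathrm{Re}\,q_c^*q_w&g_H^2(s+2|\delta|^2)\end{pmatrix}.\label{Bvec}
\end{equation}
We call the smaller eigenvalue $M_X^2$.

\section{Perturbative couplings at higher scales}

We keep all the Higgs self-couplings of Sec.~3 and the top coupling $y_t$ of
$\mathbf{16}_3\mathbf{16}_3H_1$. The other Yukawa couplings of the families are
neglected.

\medskip\noindent\textbf{Case (A).}
Let $(\rho,\rho_h,\rho_S,\rho_t)=(|\eta|^2,|h|^2,|\lambda|^2,|y_t|^2)/2g^2$ and
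$w=\rho_h+9.6\rho_S$. In units of $x$,
\begin{gather*}
\gamma_\Sigma=\tfrac{25}2(\rho-1),\qquad\gamma_A=35\rho+w-8,\qquad
\gamma_S=4\rho_S-10,\\
\gamma_{H_2}=\tfrac92(\rho_h-1),\qquad\gamma_{H_1}=\gamma_{H_2}+4\rho_t,\qquad
\gamma_{16_3}=5\rho_t-\tfrac{45}8 .
\end{gather*}
Then (\ref{rg}) gives $dx/dt=x^2(74+Bx)$, with
\begin{equation}
B=2795.5-2310\rho-34\rho_h-249.6\rho_S-28\rho_t .\label{B}
\end{equation}
Write $d\ln\rho/dt=xK$, and similarly for the other ratios. At one loop
\begin{align}
K&=120\rho+2w-140,&K_h&=70\rho+20\rho_h+19.2\rho_S+8\rho_t-108,\nonumber\\
K_S&=140\rho+4\rho_h+46.4\rho_S-126,&K_t&=28\rho_t+9\rho_h-105.5 .\label{K}
\end{align}
At $\rho=1$ the gauge multiplet, $A$, $\Sigma$ and $\bar\Sigma$ form an $N=2$
system, which has no two-loop running. The infrared-attractive ratio
$\rho\simeq7/6$ lies close by. At this ratio $B$ is about $100$ instead of
$2800$.

Start at $\mu_0$ with $\alpha_G=1/25$ and any values $\rho_h,\rho_t\le0.5$ and
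$\rho_S\le0.04$. We show that $\rho(\mu_0)\in[1.1,1.28]$ can be chosen to give
either of the following.
\begin{itemize}
\item[(a)] At one loop, all four ratios stay below $1.17$ until $\alpha_G=1$,
which occurs at $7.67\mu_0$.
\item[(b)] At two loops, up to $\frac{10}3\mu_0$, all four ratios stay below
$1.28$, $\alpha_G\le0.1$, and $|B|x$ is at most $6.2\%$ of the one-loop
coefficient.
\end{itemize}

For (a), consider $1.1\le\rho\le1.17$, $\rho_h,\rho_t\le0.5$ and $\rho_S\le0.3$.
In this region $K_h,K_t<0$ and
$d\ln\rho_S/d\ln\alpha_G\le(39.8+46.4\rho_S)/74$. Integrating over a factor $25$
in $\alpha_G$ gives $\rho_S<0.29$. A trajectory can therefore leave only through
$\rho=1.1$, where $K<0$, or through $\rho=1.17$, where $K>0$. The initial values
leading to these two exits form disjoint, nonempty, relatively open sets. They
cannot cover the interval, so some trajectory stays inside.

For (b), consider $x\le0.016$, $1.1\le\rho\le1.3$, $\rho_h\le0.7$,
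$\rho_S\le0.15$ and $\rho_t\le0.5$. Here $-283\le B\le255$, and so
\[
\frac1x\ge50\pi-78.1\ln\tfrac{10}3>20\pi,\qquad
\int x\,dt<0.0133,\qquad\int x^2dt<1.4\times10^{-4}.
\]
By (\ref{g2}), $\gamma^{(2)}/x^2$ is at most $0$, $470$, $210$, $187$ and $266$
for $A$, $S$, $H_1$, $H_2$ and $\mathbf{16}_3$. Including these terms and $B$
gives $K_S<86$, $K_h<22$ and $K_t<0$. Hence $\rho_S<0.13$ and $\rho_h<0.68$, and
only $\rho$ can leave the region. Its two-loop equation has
\begin{equation}
K=120\rho-140+x(399.5+3900\rho-4125\rho^2)+K',\qquad0\le K'\le4.6 .
\end{equation}
Here $K'$ collects the other couplings. It consists of $2w$ and a two-loop term
lying between $-116wx$ and $19x$.

It follows that $K<0$ at $\rho=1.1$. By concavity in $\rho$, also
$K\ge-8-302x$ throughout, so $\rho$ can fall by at most a factor $1.162$. Every
trajectory that exits through $\rho=1.1$ before $\frac{10}3\mu_0$ has therefore
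stayed below $1.28$. The initial values of these trajectories form a nonempty,
relatively open set. Its supremum gives a trajectory that remains in
$[1.1,1.28]$ to the end, which proves (b). The largest anomalous dimension is
$\gamma_A$, about $0.5$ at the end point. It is close to the $N=2$ value $ax/2$,
which only reflects the running of $g$.

We now solve the matching conditions, with masses in units of $M_0$ and with
$\rho=1.1$, $\rho_h=0.5$. By (\ref{A3}), the larger $\rho(\mu_0)$ selected above
lowers the quoted vector masses by less than $10\%$.

First take $u=v^*\propto1+0.4i$ and $\rho_S=0.04$, and put $m=\hat M_+$. Then
$F_1=4.28$ and $F_2=0.349$. Eqs.~(\ref{MT}) and (\ref{m83})--(\ref{A3}) give
\begin{gather*}
M_T=0.483,\quad m_D=0.414m^2,\quad m_3=m_8=10.58/m^2,\quad
M_S=4.575\times10^{-3}m^4,\\
m_\Sigma=2.527m,\qquad74\ln\mu_0=104\ln m+9.59 .
\end{gather*}

\emph{Solution A1} has $\mu_0=13.1$ and $m=5.69$. By (a), $\alpha_G(\MP)=0.94$
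at one loop. By (\ref{Avec}), all gauge bosons lie below $1.3\times10^{17}$ GeV.
This is below the general bound of \cite{PC}, under the criterion used there.
With our inputs their formula gives $2.5\times10^{17}$ GeV for the
$\mathbf{54}\oplus\mathbf{45}$ sector.

\emph{Solution A2} has $\mu_0=30$ and $m=10.26$. It meets the much stronger
condition (b), with the heaviest gauge boson at $2.2\times10^{17}$ GeV. For the
same sector and the same $\alpha_0$, eq.~(\ref{pole}) would need
$M_U\ge7.8\times10^{17}$ GeV to keep $\alpha_G(\MP)\le0.1$.

\emph{Solution A3} has an intermediate
$SU(2)_L\times SU(2)_R\times U(1)_{B-L}\times SU(3)_C$ stage, as in \cite{PC}.
Take $v=u/100$ and $M_S=\mu_0=30$. Then $\ln F_1=-7.44$, $\ln F_2=12.92$ and
$74\ln\mu_0=56\ln(\sqrt2gu)+96.6$. This gives $\sqrt2gu=15.9$, $M_T=41$,
$m_3=4.5\times10^{-6}$ and $\rho_S=3\times10^{-7}$. Statement (b) again applies.

\medskip\noindent\textbf{Case (B).}
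Let $x=\alpha_G/2\pi$ and $z=\alpha_H/2\pi$. Suppose that at some
$\mu_0\ge4\times10^{16}$ GeV
\begin{equation}
\alpha_G^{-1}=14.8,\qquad8\le\alpha_H^{-1}\le10,\qquad
|\eta|,|y|,|\lambda|,|h|\le1,\qquad|y_t|\le0.7 .\label{init}
\end{equation}
We show that at two loops none of these superpotential couplings grows, and that
\begin{equation}
\begin{array}{lll}
\alpha_G<0.11,&\alpha_H<0.18&\text{up to }2\times10^{18}\text{ GeV},\\
\alpha_G<0.16,&\alpha_H<0.28&\text{up to }1.2\times10^{19}\text{ GeV}.
\end{array}\label{main}
\end{equation}
No ratio of couplings has to be adjusted.

The values of $16\pi^2P_i$ are
\begin{gather*}
Q,\tilde Q:\ \tfrac92|\eta|^2+\tfrac{12}5|y|^2,\qquad A:\ 5|\eta|^2+|h|^2,\qquad
\Phi:\ 5|y|^2+\tfrac{21}{10}|\lambda|^2,\\
H_1:\ \tfrac92|h|^2+4|y_t|^2,\qquad H_2:\ \tfrac92|h|^2,\qquad
\mathbf{16}_3:\ 5|y_t|^2 .
\end{gather*}
Consider the region in which the superpotential couplings obey (\ref{init}), the
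gauge couplings are at least their initial values, $x\le1/40$ and $z\le1/23$.
There $P_i\le G_i\le0.22$ for every field, so $-0.22\le\gamma_i\le0$. Summing
over the three fields of any vertex gives $\sum P\le0.6\sum G$. The largest
ratio occurs for $h$, where it is $16.96/28.87$. By (\ref{g2}),
\[
\frac{d\ln|Y|}{dt}\le\big[-0.78\times0.4+2\times0.22\times0.6+0.025\big]
\sum G<0 .
\]
By (\ref{rg}), the inverse couplings $X=1/x$ and $Z=1/z$ satisfy
\begin{equation}
0\le-\frac{dX}{dt}\le2+\frac{319.5}X+\frac{48}Z,\qquad
0\le-\frac{dZ}{dt}\le\frac{90}X+\frac{98}Z .\label{XZ}
\end{equation}
Initially $(X,Z)\ge(92.99,\,50.26)$. Over successive intervals of $t$ of length
$1.96$, $1.96$ and $1.80$, the pair stays above
\[
(78.9,\,43.5),\qquad(62,\,35),\qquad(40,\,23).
\]
Indeed, evaluating (\ref{XZ}) at these values bounds the decreases by
$(14.03,\,6.66)$, $(16.71,\,8.34)$ and $(21.74,\,11.73)$, which are too small to
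reach them. The trajectory thus never leaves the region. Since $\ln50<3.92$ and
$\ln300<5.72$, eq.~(\ref{main}) follows.

It remains to satisfy the matching conditions. We take $\eta=h=1$ and
$\alpha_G^{-1}(\mu_0)=14.8$, with masses in units of $M_0$.

\emph{Solution B1} has $u=0.4$, $v=0.3i$, $y=0.5$, $M_A=0.5$ and $\mu_0=2$. Then
$|\delta|=1$, $|q_c|^2=0.4$ and $|q_w|^2=0.3$. Eqs.~(\ref{MT}), (\ref{B1}) and
(\ref{B2}) give $M_T=0.316$, $m_D=0.790$, $|\lambda|=0.91$ and
$\alpha_H^{-1}=8.03$. The heaviest gauge boson is the upper eigenstate of
(\ref{Bvec}), at $4.2\times10^{16}$ GeV. This is a single-step breaking at the
conventional scale.

\emph{Solution B2} has $u=8$, $v=7$, $y=1$, $M_A=10$ and $\mu_0=25$. Then
$\delta=1$, $|q_c|^2=160$ and $|q_w|^2=140$. We find $M_T=0.586$, $m_D=25.6$,
$|\lambda|=0.99$ and $\alpha_H^{-1}=9.96$. Here there is an intermediate
$SU(5)$.

Both solutions satisfy (\ref{init}) and $m_D\ge2|hv|$. Table~\ref{t2} collects
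all five solutions.

\section{Proton lifetime and neutrino mass}

For $p\to e^+\pi^0$ we use the normalization of \cite{PC},
\begin{equation}
\tau\simeq6.5\times10^{35}\,(M_{\rm eff}/M_0)^4\ \text{years}.
\end{equation}
In Case (A), $M_{\rm eff}=M_X$. In Case (B) only the $SO(10)$ bosons couple to
matter, so $4\pi\alpha_0/M_{\rm eff}^2=g^2(\mathcal M_V^{-2})_{11}$. This gives
$M_{\rm eff}=0.75M_0$ for B1 and $1.63M_0$ for B2. The lifetimes in
Table~\ref{t2} include only $X,Y$ exchange and are order-of-magnitude estimates.
Four of them lie below the limit of $2.1\times10^{39}$ years inferred in
\cite{PC}, by one to four orders. All exceed the experimental bound of
$2.4\times10^{34}$ years \cite{SK}.

When the couplings of $H_1$ dominate, dimension-five decay is governed by $M_T$.
Solution A3 has $M_T\simeq8\times10^{17}$ GeV, well above the $10^{17}$ GeV
required in \cite{PC}. In the other solutions $M_T\sim10^{16}$ GeV. They need
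heavy sfermions, as minimal $SU(5)$ does \cite{HKKN}. The corresponding values
of $\alpha_0,M_0,M_{T0}$ should then be used in the formulas of Sec.~3.

In Case (A) the right-handed neutrinos have the usual renormalizable coupling to
$\bar\Sigma$. In Case (B) they couple to the baryon through an operator
suppressed by $\MP^4$. This gives $M_N\sim|q_c^3q_w^2|/\MP^4$ and holds the
right-handed sneutrinos at zero. For B2, $M_N\sim6\times10^{13}$ GeV, which is
the seesaw scale. For B1, $M_N\sim10^7$ GeV. A realistic version of B1 would
thus need neutrino Dirac couplings below about $10^{-4}$, which the two
$\mathbf{10}$'s alone cannot provide. We have not constructed the extended
Yukawa sector this requires.

\begin{table}[ht]\centering\small
\begin{tabular}{ccccccc}\hline
&$M_X$&heaviest vector&$M_T$&$\alpha_G(\MP)$&loops&
$\tau(p\to e^+\pi^0)$\\\hline
A1&$4.7\times10^{16}$&$1.3\times10^{17}$&$9.7\times10^{15}$&$0.94$&1&
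$2\times10^{37}$\\
A2&$8.2\times10^{16}$&$2.2\times10^{17}$&$9.7\times10^{15}$&$\le0.10$&2&
$2\times10^{38}$\\
A3&$3.2\times10^{17}$&$6.4\times10^{17}$&$8.3\times10^{17}$&$\le0.10$&2&
$4\times10^{40}$\\
B1&$1.9\times10^{16}$&$4.2\times10^{16}$&$6.3\times10^{15}$&$<0.11$&2&
$2\times10^{35}$\\
B2&$3.3\times10^{16}$&$5.3\times10^{17}$&$1.2\times10^{16}$&$<0.11$&2&
$5\times10^{36}$\\\hline
\end{tabular}
\caption{Solutions without gravitational corrections. Masses are in GeV and
lifetimes in years.}\label{t2}
\end{table}

\section{Summary and conclusion}

We have replaced the free threshold masses and gravitational corrections of
\cite{PC} by spectra derived from renormalizable superpotentials. With an
elementary $\mathbf{126}$, the large multiplets are heavier than the gauge
bosons, and their two-loop effect nearly cancels. This brings the breaking scale
below the bound of \cite{PC} under the same criterion, and gives
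$\alpha_G(\MP)\le0.1$ at two loops for a scale of $2.2\times10^{17}$ GeV.

With a second gauge factor, the least index of a tensor breaking sector is $10$,
and a composite $\mathbf{126}$ attains it. R-parity is still the central element
of $Spin(10)$. The theory can then break at the conventional scale and remain
perturbative at two loops up to $1.2\times10^{19}$ GeV.

The results have the following limits. The matching is at one loop. Two-loop
effects between the heavy thresholds are omitted, and they matter most for the
widely spread spectrum of A3. Solution A1 serves only for comparison with
\cite{PC}, since $\alpha_G\simeq1$ is not a controlled regime. The doublets are
light by the usual tuning, and fermion masses have not been fitted. In Case (B)
the gauge group is not simple, and with the minimal Yukawa sector the neutrino
masses select the higher $B-L$ scale of B2.

\end{document}
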